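\documentclass[letterpaper, 10pt, conference]{ieeeconf}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}

\title{\LARGE\bf The Communication Complexity of\\ Private Information Retrieval with Side Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A user who secretly holds $M$ of the $K$ messages on a single server can privately retrieve another by downloading $\lceil K/(M+1)\rceil$ messages, as shown by Kadhe et al. Their query, however, is as long as an entire database of one-bit messages. We ask whether side information reduces the \emph{total} communication, and we find that the answer depends sharply on how it is distributed.

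If the user may choose which uncoded messages to hold before learning its demand, then a download of $\lceil(1+\varepsilon)K/M\rceil$ messages is achievable with polylogarithmic upload, perfect privacy and zero error, for every $M$ and every fixed $\varepsilon>0$. In particular, a user holding half of a $K$-bit database can retrieve any bit from one server with $O(\log K\log\log K)$ bits of communication.

If the side information is uniformly random, the same download needs $\Omega(M\log(K/M))$ bits of upload when $M\le K/2$. The least total communication for one-bit messages is then $(2+o(1))\sqrt{K\log_2(K/M)}$, provided $\sqrt K\ll M\le(1-\Omega(1))K$. The lower bound holds for nonlinear and interactive protocols. For $M/K\to p$ we also determine the exact asymptotic tradeoff between download and leakage about the side information. It is piecewise linear, and it joins the two privacy requirements of Kadhe et al.
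\end{abstract}

\section{Introduction}

In Private Information Retrieval (PIR) \cite{CGKS}, a user fetches one of $K$ messages while hiding its index. With one server and information-theoretic privacy, nothing beats downloading everything. Kadhe, Garcia, Heidarzadeh, El Rouayheb and Sprintson \cite{KGHES} showed that side information removes this obstacle. Suppose the user holds $M$ messages whose indices the server does not know. Their Partition and Code scheme splits the database into $g=\lceil K/(M+1)\rceil$ groups and downloads the sum of each group, and this download is optimal. If the indices of the side information must be hidden too, the optimal download is $K-M$.

These results count only the download. Describing the partition takes on the order of $K\log g$ bits, so for short messages the query costs as much as the trivial scheme. It also tells the server a great deal about the side information. Two questions therefore remain. How much total communication does PIR with side information need? And what can be achieved between hiding the side information completely and giving it up? The following example shows that the first question has two very different answers.

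\begin{example}[half of a database of bits]\label{ex:intro}
Let the messages be bits, and let the user hold about half of them.
\begin{enumerate}
\item \emph{A random half.} Partition the database into blocks of size $m$ and download the XOR of each block. The user can decode if it knows the other members of its demand's block, which has probability about $2^{-m}$. It can therefore name a suitable partition from a public list of roughly $2^m$ partitions. The cost is about $m+K/m$ bits, or $2\sqrt K$ at best.

\item \emph{A chosen half.} Give each index $y$ a codeword $\xi_y$ of length $n$, so that two codewords agree in at most $\delta n$ positions. The user draws a secret random table $r$ and places $y$ on the circle $\Z_{2n}$ at the point $\sum_i r_{i,\xi_y(i)}$. It secretly picks one of two fixed half circles. It stores the messages lying in that half or within $\delta n$ steps before it, an expected fraction $(1+\delta)/2$ of the database.

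Suppose it later wants a message $w$ in the other half. It adds $1$ to the $n$ entries $r_{i,\xi_w(i)}$. This moves $w$ by a half turn and every other index by at most $\delta n$. In the new table, the secret half contains $w$ and otherwise only stored messages. The user sends the table, which is still uniformly random, and the server returns the XOR of each half. For fixed $\delta$ the table has $O(\log K)$ entries.
\end{enumerate}
\end{example}

We will see that the first scheme is asymptotically optimal, and that the second is optimal up to a factor $O(\log\log K)$.

\subsection{Our Contributions}

We consider a single server, uncoded side information, perfect privacy of the demand and zero error.

First, we let the user choose its side information before it knows its demand. For every $M$, we construct a scheme with polylogarithmic upload and download $\lceil(1+\varepsilon)K/M\rceil$ (Theorem~\ref{thm:prefetch}). To our knowledge, this is the first single-server information-theoretic scheme with uncoded side information whose communication is polylogarithmic.

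Second, for the uniformly random side information of \cite{KGHES}, we prove nearly matching bounds on the tradeoff between upload and download (Theorem~\ref{thm:uniform}). They give the total communication with its leading constant, even for interactive protocols (Theorem~\ref{thm:total}). Thus random side information yields a quadratic saving, whereas chosen side information yields an exponential one.

Third, when the user holds a constant fraction of the database, we determine the asymptotically optimal download at every level of leakage about the side information (Theorem~\ref{thm:leak}).

\subsection{Related Work}

The model of \cite{KGHES} has been extended to several servers \cite{CWJ,WHS}, several demands \cite{HGKES}, coded side information \cite{HKS}, unequal popularities \cite{GH} and relaxed privacy \cite{HB}. Prefetched uncoded caches were studied in \cite{WBU}. These works optimize the download. Without side information, the upload needed to achieve the capacity of \cite{SJ} was studied in \cite{TSC}.

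Total communication is the usual measure in the complexity literature. For two servers, the bound of Dvir and Gopi \cite{DG} was recently improved to $2^{O((\log\log K)^2)}$ by Ball, Podolskii and Prior \cite{BPP}. In offline/online PIR \cite{PPY,CK,Piano,ISW}, the user stores \emph{coded} hints computed from the database. Storing one server's answer in the protocol of \cite{BPP}, for instance, gives a one-time hint. Coded hints can be far smaller than the side information considered here, but they cannot be obtained by collecting messages. Our results are incomparable with these, and they do not improve two-server PIR.

Several of our tools are borrowed. Moving one of many nearly orthogonal coordinates a long way, while a margin absorbs the motion of the rest, is the idea behind the Ruzsa--Szemer\'edi graphs of \cite{FLNRRS,GKK}. Such graphs were applied to coded caching in \cite{STD}. Our scheme for small $M$ uses the one-message-per-row queries familiar from \cite{Piano}, and our list of partitions is a form of rejection sampling \cite{HJMR}. The converse replaces the acyclic subgraph argument of \cite{KGHES} by a random ordering, as in the Caro--Wei bound \cite{AS}, and combines it with the Kruskal--Katona theorem. Lexicographic families were used in a related way in \cite{EKL}.

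\section{Problem Formulation}

Write $[K]=\{1,\dots,K\}$. Logarithms are to base 2, except for $\ln$. The server stores $X=(X_1,\dots,X_K)$, whose entries are independent and uniform over $\mathbb F_{2^t}$. The user has a demand $W$, uniform on $[K]$, and knows $X_S$ for a set $S\subseteq[K]\setminus\{W\}$. The pair $(W,S)$ is independent of $X$. We study two models.

\begin{definition}\label{def:models}
The side information is \textbf{uniform} if, given $W$, the set $S$ is a uniformly random $M$-subset of $[K]\setminus\{W\}$.

It is \textbf{prefetched} if the user draws a secret key, independent of $(W,X)$, which determines a cache $S^*\subseteq[K]$ with $|S^*|\le M$, and $S=S^*\setminus\{W\}$.
\end{definition}

As in \cite{KGHES}, the side information is acquired without the server's knowledge. In the prefetched model the user runs the protocol even if its demand happens to be cached.

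The user sends a query $Q$, which is a function of $W$, $S$, $X_S$ and its private randomness, including the key. The server returns an answer $A$, which is a function of $(Q,X)$. We call $\Pi=(Q,A)$ the transcript. A \emph{scheme} must meet two requirements.
\begin{itemize}
\item[1.] \emph{Decodability.} From its own data and $A$, the user always outputs $X_W$.
\item[2.] \emph{$W$-privacy.} $I(W;\Pi,X)=0$.
\end{itemize}

Queries and answers are encoded by prefix-free codes, and the code for the answer may depend on the query. The \emph{upload} $U$ is the expected length of $Q$ in bits. The \emph{download} $D$ is the expected length of $A$ divided by $t$. The \emph{total communication} is $U+tD$. The \emph{leakage} is
\[
\Lambda=I(W,S;\Pi,X).
\]
The $(W,S)$-privacy of \cite{KGHES} is the condition $\Lambda=0$.

In an \emph{interactive} scheme the parties exchange any number of such messages, each of which may also depend on the earlier ones, and $\Pi$ is the whole conversation. Schemes have one round unless we say otherwise.

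\section{Main Results}

We begin with prefetched side information.

\begin{theorem}\label{thm:prefetch}
Let $1\le M<K$, $0<\varepsilon\le1$ and $g=\lceil(1+\varepsilon)K/M\rceil$. For every $t$ there is a scheme with prefetched side information that downloads $g$ messages and has queries of fixed length
\[
U=O\!\left(\varepsilon^{-4}\log K\,(\log g)^4\log(\varepsilon^{-1}g\log K)\right).
\]
For fixed $\varepsilon$, this is $O(\log^6K)$ for all $M$, and $O(\log K\log\log K)$ when $K/M$ is bounded.
\end{theorem}

Every scheme has $D\ge\lceil K/(M+1)\rceil$ \cite{KGHES}. So for $M\ge1/\varepsilon$, the download is optimal up to rounding and a factor $(1+\varepsilon)^2$. A user who did not choose its cache can still use the scheme after a setup message.

\begin{corollary}\label{cor:offline}
Suppose the cache is a uniformly random $M$-subset of $[K]$, independent of $W$. After one message sent before $W$ is known, the user can retrieve $X_W$ privately with the upload and download of Theorem~\ref{thm:prefetch}.
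\end{corollary}

Next we turn to uniform side information, with $1\le M\le K-2$. Put $L=K-1-M$. For real $m\in[1,M+1]$ and $0\le i\le L$, define
\begin{gather*}
\rho_i(m)=\binom{K-m}{i}\Big/\binom{K-1}{i},\\
\lambda(m)=-\log\rho_L(m),\qquad d(m)=\sum_{i=0}^L\rho_i(m).
\end{gather*}
The function $\lambda$ is strictly increasing and $d$ is strictly decreasing. For integer $m$ we have $\rho_i(m)=\binom{K-1-i}{m-1}/\binom{K-1}{m-1}$, and hence
\begin{align}
\lambda(m)&=\log\frac{\binom{K-1}{m-1}}{\binom{M}{m-1}}\ \ge\ (m-1)\log\frac{K-1}{M},\label{eq:lam}\\
d(m)&=\frac Km\left(1-\frac{\binom Mm}{\binom Km}\right)\ge\frac Km\left(1-\Big(\frac MK\Big)^m\right).\label{eq:d}
\end{align}

\begin{theorem}\label{thm:uniform}
Let the side information be uniform.
\begin{itemize}
\item[(a)] Every scheme has $U\ge\Lambda$. If $\Lambda\le\lambda(m)$ for a real $m\in[1,M+1]$, then $D\ge d(m)$.
\item[(b)] For every integer $m\in[M+1]$ there is a scheme with $U\le\lambda(m)+5\log K+4$ and $D\le\lceil K/m\rceil+1/K$.
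\end{itemize}
\end{theorem}

At $m=1$, part (a) says that $(W,S)$-privacy forces $D\ge K-M$. At $m=M+1$ it gives $D\ge K/(M+1)$. Up to rounding, these are the two converses of \cite{KGHES}. Part (a) also shows that $D=K/(M+1)$ forces $\Lambda=\log\binom{K-1}{M}$, which is the whole entropy of $S$ given $W$.

Now let $M\le K/2$ and $D\le3K/M$, as in Theorem~\ref{thm:prefetch}. By \eqref{eq:d}, $d(m)>D$ for every integer $m<M/6$. So \eqref{eq:lam} gives $U=\Omega(M\log(K/M))$ as $M\to\infty$.

\begin{theorem}\label{thm:total}
Fix $t$. Let $K\to\infty$ with $M/\sqrt K\to\infty$ and $\limsup M/K<1$. With uniform side information, the least total communication is
\[
(2+o(1))\sqrt{tK\log(K/M)}.
\]
It is achieved in one round, and the lower bound holds for interactive schemes.
\end{theorem}

Finally, for $0<p<1$ let $\varphi_p:[0,\infty)\to\mathbb R$ be the piecewise linear function with corners
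\[
\left((m-1)\log\frac1p,\ \frac{1-p^m}{m}\right),\qquad m=1,2,\dots
\]
Since $(1-p^m)/m=\int_p^1v^{m-1}dv$, the function $\varphi_p$ is convex and decreases to $0$.

\begin{theorem}\label{thm:leak}
Fix $0<p<1$ and $\Lambda_0\ge0$. Let $K\to\infty$ with $M/K\to p$ and $2^t\ge K$. With uniform side information, the infimum of $D$ over schemes with $\Lambda\le\Lambda_0$ is
\[
(\varphi_p(\Lambda_0)+o(1))K.
\]
\end{theorem}

For example, a user holding half of the database needs about $K/2$ messages with no leakage, $3K/8$ with one bit of leakage, and $7K/24$ with two bits.

\section{Prefetched Side Information}

\subsection{Converse Bounds for Theorem~\ref{thm:prefetch}}

The bound $D\ge\lceil K/(M+1)\rceil$ is proved in \cite{KGHES} for every distribution of the side information. For the upload we have a counting bound.

\begin{proposition}
If all queries have $U$ bits and all answers have $Dt$ bits, then $U\ge\log((K-M)/D)$.
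\end{proposition}
\begin{proof}
Fix the user's randomness and the cached values. The answers to all $2^U$ queries together determine every uncached message. Hence $2^UDt\ge(K-M)t$.
\end{proof}

When $M/K$ is a constant in $(0,1)$, the upload in Theorem~\ref{thm:prefetch} is therefore within a factor $O(\log\log K)$ of this bound.

\subsection{Achievability for Theorem~\ref{thm:prefetch}}

We first isolate the structure that the scheme needs.

\begin{definition}\label{def:steer}
A \textbf{steerable labeling} with $g$ labels and load $M$ consists of a finite abelian group $R$, maps $\ell_r:[K]\to\Z_g$ for $r\in R$, shifts $\Delta(w,c)\in R$ for $w\in[K]$ and $c\in\Z_g$, and sets $S^*(r,\theta)\subseteq[K]$ of size at most $M$. For all $r\in R$, $\theta\in\Z_g$ and $w\in[K]$, with
\begin{equation}\label{eq:steer}
c=\theta-\ell_r(w),\qquad r'=r+\Delta(w,c),
\end{equation}
we require that
\begin{itemize}
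\item[(i)] $\ell_{r'}(w)=\theta$;
\item[(ii)] every $y\ne w$ with $\ell_{r'}(y)=\theta$ lies in $S^*(r,\theta)$.
\end{itemize}
\end{definition}

\textbf{Steered Partition Scheme:}

\emph{Step 1.} The user draws a key $(r,\theta)$ uniformly from $R\times\Z_g$ and caches the messages indexed by $S^*(r,\theta)$.

\emph{Step 2.} Given its demand $w$, it sends the query $r'$ defined in \eqref{eq:steer}.

\emph{Step 3.} For each label $j\in\Z_g$, the server returns the sum of the $X_y$ with $\ell_{r'}(y)=j$.

\begin{lemma}\label{lem:steer}
The Steered Partition scheme is decodable and $W$-private. It has $D=g$ and $U=\lceil\log|R|\rceil$.
\end{lemma}
\begin{proof}
By (i) and (ii), the sum with label $\theta$ is $X_w$ plus messages in the side information, so the user can decode.

For privacy, fix $w$. Since $\theta$ is uniform and independent of $r$, so is $c=\theta-\ell_r(w)$. Given $c$, the query $r'$ is a fixed translate of the uniform element $r$. Thus $r'$ is uniform on $R$ for every $w$, and it is independent of $X$.
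\end{proof}

We give two labelings. The first is short when $M$ is small.

\begin{lemma}\label{lem:small}
If $gM\ge K$, there is a steerable labeling with $g$ labels, load $M$ and $|R|=g^M$.
\end{lemma}
\begin{proof}
Identify $[K]$ with a subset of $[M]\times\Z_g$. Let $R=\Z_g^M$, $\ell_r(i,j)=j+r_i$ and $S^*(r,\theta)=\ell_r^{-1}(\theta)$. This set has at most one index in each row $i$. For $w=(i,j)$, let $\Delta(w,c)$ add $c$ to $r_i$. Afterwards $w$ is the only index in row $i$ with label $\theta$, and the other rows are unchanged.
\end{proof}

The second extends Example~\ref{ex:intro}. Using one circle with $g$ arcs would require codewords of length proportional to $g$ or more. Instead we use one circle for each binary digit of $c$. With $g$ as in Theorem~\ref{thm:prefetch}, set
\begin{gather*}
k=\lceil\log g\rceil,\quad a=\lceil\log K\rceil,\quad s=\lceil8k/\varepsilon\rceil,\\
n=as,\quad b=6s,\quad U_0=knb\lceil\log(gn)\rceil.
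\end{gather*}

\begin{lemma}\label{lem:large}
If $M\ge21U_0/\varepsilon^2$, there is a steerable labeling with $g$ labels, load $M$ and $|R|\le2^{U_0}$.
\end{lemma}
\begin{proof}
\emph{Codewords.} The fraction of words in $[b]^n$ that agree with a given word in at least $a$ positions is at most
\[
\binom na b^{-a}\le(es/b)^a<2^{-a}\le1/K.
\]
So we can greedily choose $\xi_1,\dots,\xi_K\in[b]^n$, any two of which agree in fewer than $a$ positions.

\emph{Labels.} Let $R$ be the group of tables $r=(r_{j,i,e})$ over $\Z_{gn}$, indexed by $0\le j<k$, $i\in[n]$ and $e\in[b]$. Fix public offsets $o_{y,j}\in\Z_{gn}$, to be chosen below. Define
\[
h_j(r,y)=o_{y,j}+\sum_{i=1}^n r_{j,i,\xi_y(i)}\pmod{gn},
\]
taking the representative in $\{0,\dots,gn-1\}$. Call $\lfloor h_j(r,y)/n\rfloor\in\Z_g$ the $j$-th \emph{cell} of $y$. Put
\begin{align*}
\ell_r(y)&=\sum_{j=0}^{k-1}2^j\lfloor h_j(r,y)/n\rfloor\pmod g,\\
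B_r(y)&=\{j:\ (h_j(r,y)\bmod n)\ge n-a\}.
\end{align*}
Thus $B_r(y)$ lists the circles on which $y$ is close to its next cell. Let $S^*(r,\theta)$ be the set of $y$ such that
\begin{equation}\label{eq:cache}
\ell_r(y)+\sum_{j\in C}2^j\equiv\theta\pmod g\quad\text{for some }C\subseteq B_r(y).
\end{equation}

\emph{Shifts.} Write $c\in\{0,\dots,g-1\}$ in binary as $\sum_{j<k}2^jc_j$. Let $\Delta(w,c)$ add $c_j$ to $r_{j,i,\xi_w(i)}$ for all $j$ and $i$. This increases $h_j(r,y)$ by $c_j$ times the number of positions in which $\xi_w$ and $\xi_y$ agree.

For $y=w$ the increase is $c_jn$. The $j$-th cell advances by $c_j$, so the label advances by $c$. This proves (i).

For $y\ne w$ the increase is less than $a$. The $j$-th cell advances by at most one, and it can advance only if $j\in B_r(y)$. The new label therefore has the form of the left side of \eqref{eq:cache}. This proves (ii).

\emph{Load.} Choose all offsets independently and uniformly, and fix $(r,\theta)$. The values $h_j(r,y)$ are then independent and uniform, so the events $y\in S^*(r,\theta)$ are independent.

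Each $j$ lies in $B_r(y)$ independently with probability $1/s$. The cells are uniform and independent of $B_r(y)$, and cell $0$ enters the label with coefficient $1$. Hence $\ell_r(y)$ is uniform given $B_r(y)$. A union bound over $C$ gives
\[
\Pb[y\in S^*(r,\theta)]\le\frac{\E\,2^{|B_r(y)|}}{g}=\frac{(1+1/s)^k}{g}\le\frac{1+\varepsilon/4}{g}.
\]
Since $g\ge(1+\varepsilon)K/M$, the mean of $|S^*(r,\theta)|$ is at most $(1-3\varepsilon/8)M$. By the Chernoff bound,
\[
\Pb\big[|S^*(r,\theta)|>M\big]\le\exp(-9\varepsilon^2M/128)<2^{-2U_0}.
\]
There are at most $2^{2U_0}$ pairs $(r,\theta)$. So some choice of offsets has $|S^*(r,\theta)|\le M$ for all of them, and we fix such a choice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prefetch}]
Apply Lemma~\ref{lem:steer} to the labeling of Lemma~\ref{lem:large} if $M\ge21U_0/\varepsilon^2$, and to that of Lemma~\ref{lem:small} otherwise. In both cases $U\le21kU_0/\varepsilon^2$. Finally,
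\[
U_0=O\big(\varepsilon^{-2}k^3\log K\log(\varepsilon^{-1}g\log K)\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:offline}]
The user draws a key and pads $S^*(r,\theta)$ to a set $S_0$ of size exactly $M$. It sends a uniformly random permutation $\sigma$ of $[K]$ that maps $S_0$ onto its actual cache. That cache is uniform, so $\sigma$ is uniform and independent of $(r,\theta,W,X)$. Both parties rename the messages according to $\sigma$ and run the scheme. The proof of Lemma~\ref{lem:steer} applies conditionally on $\sigma$.
\end{proof}

\begin{remark}
If the user may read a cached demand from its cache, one sum can be dropped. The user also sends $\theta'=\ell_r(w)$, and the server omits the sum with that label. Since $\theta'=\ell_{r'}(w)-c$, and $c$ is uniform and independent of $r'$, privacy is preserved. If $\theta'=\theta$, then $w$ is cached in both of our labelings. Taking $g=2$, a user holding $51\%$ of the database uploads $O(\log K\log\log K)$ bits and downloads a \emph{single} message.
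\end{remark}

\section{Uniform Side Information}

We use two standard forms of the Kruskal--Katona theorem \cite{Kruskal,Katona,Lovasz}.
\begin{itemize}
\item[K1.] If a family of $j$-sets has at least $\binom xj$ members, where $x\ge j$ is real, then for each $i\le j$ at least $\binom xi$ sets of size $i$ are contained in its members.
\item[K2.] Among families of $M$-subsets of an ordered ground set with a given number of members, the initial segment of the lexicographic order minimizes, for every $j\ge M$, the number of $j$-sets that contain a member. For each $i$, the $M$-sets containing the first $i$ elements form an initial segment of this order.
\end{itemize}

\subsection{Converse for Theorem~\ref{thm:uniform}}

The idea is that a query which reveals little about $S$ must work for many side information sets. An answer that works for many sets must in turn be long.

For a transcript $\pi$, let $\mathcal X_\pi$ be the set of databases on which the server, given the user's messages in $\pi$, would reply as in $\pi$. For $x\in\mathcal X_\pi$, say that $T\subseteq[K]\setminus\{w\}$ \emph{fixes} $w$ at $(\pi,x)$ if all $x'\in\mathcal X_\pi$ with $x'_T=x_T$ have the same value $x'_w$. This property depends on $x$ only through $x_T$, and it is preserved when $T$ is enlarged.

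Let $f_j(\pi,x,w)$ be the fraction of the $j$-subsets of $[K]\setminus\{w\}$ that fix $w$ at $(\pi,x)$. Write $f_j$ for the random variable $f_j(\Pi,X,W)$.

\begin{lemma}\label{lem:fix}
Every scheme, interactive or not, satisfies
\[
\Lambda\ge\E\log\frac1{f_M},\qquad I(X;\Pi)\ge t\,\E\sum_{j=M}^{K-1}f_j.
\]
\end{lemma}
\begin{proof}
We first show that $S$ fixes $W$ at $(\Pi,X)$. Suppose an execution on database $x$ produces $\pi$. Replace $x$ by any $x'\in\mathcal X_\pi$ with $x'_S=x_S$, keeping $W$, $S$ and the user's randomness. The transcript and the user's output do not change. Decodability gives $x'_W=x_W$.

By privacy, and because $X$ is independent of $(W,S)$, we have $\Lambda=I(S;\Pi\mid W,X)$. Given $(W,X)$, the set $S$ is uniform. Given also $\Pi$, it is confined to a fraction $f_M$ of its possible values. This proves the first inequality.

For the second, order $[K]$ and let $T_w$ be the set of predecessors of $w$. The entropy of $X_w$ given $\Pi=\pi$ and $X_{T_w}=x_{T_w}$ is zero if $T_w$ fixes $w$ at $(\pi,x)$, and at most $t$ otherwise. The chain rule gives
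\[
I(X;\Pi)\ge t\sum_{w}\Pb[T_w\text{ fixes }w\text{ at }(\Pi,X)].
\]
Average over all orders. The size of $T_w$ is then uniform on $\{0,\dots,K-1\}$, and $T_w$ is uniform given its size. Hence
\[
I(X;\Pi)\ge\frac tK\sum_w\sum_{j=0}^{K-1}\E f_j(\Pi,X,w).
\]
By privacy, $W$ is uniform and independent of $(\Pi,X)$. So the right side equals $t\,\E\sum_{j=0}^{K-1}f_j$.
\end{proof}

\begin{lemma}\label{lem:mu}
For every scheme, interactive or not, there is a random variable $\mu\in[1,M+1]$ with
\[
\Lambda\ge\E\lambda(\mu),\qquad I(X;\Pi)\ge t\,\E d(\mu).
\]
\end{lemma}
\begin{proof}
Consider the complements, within $[K]\setminus\{W\}$, of the $M$-sets that fix $W$. They form a nonempty family of $L$-sets. Its size is $\binom{K-\mu}{L}$ for a unique real $\mu\in[1,M+1]$, and then $\log(1/f_M)=\lambda(\mu)$.

If an $i$-set is contained in a member of this family, its complement fixes $W$. So K1 gives $f_{K-1-i}\ge\rho_i(\mu)$ for $0\le i\le L$. Sum over $i$ and apply Lemma~\ref{lem:fix}.
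\end{proof}

\begin{lemma}\label{lem:oneround}
Every one-round scheme has $U\ge\Lambda$ and $tD\ge I(X;\Pi)$.
\end{lemma}
\begin{proof}
The answer is a function of $(Q,X)$, so $\Lambda=I(W,S;Q\mid X)\le H(Q)\le U$.

Since $W\notin S$, the probability $\Pb[Q=q\mid X=x,W=w]$ does not depend on $x_w$. By privacy it is the same for all $w$. It therefore depends on no coordinate of $x$, and $Q$ is independent of $X$. Thus
\[
I(X;\Pi)=I(X;A\mid Q)\le H(A\mid Q)\le tD.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}(a)]
By Lemmas~\ref{lem:mu} and~\ref{lem:oneround} and Jensen's inequality, it suffices to show that the decreasing function $d\circ\lambda^{-1}$ is convex.

For $1\le i\le L$, the derivative of $-\ln\rho_i(m)$ is
\[
G_i(m)=\sum_{j=0}^{i-1}\frac1{K-m-j}.
\]
For $j<j'<L$, the ratio $(K-m-j')/(K-m-j)$ decreases with $m$. It follows that $(G_L-G_i)/G_i$ is nondecreasing, so $G_i/G_L$ is nonincreasing. Thus $-\ln\rho_i$ is a concave function of $\lambda$, and $\rho_i$ is a convex function of $\lambda$. Summing over $i$ completes the proof.
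\end{proof}

\subsection{Achievability for Theorem~\ref{thm:uniform}}\label{sec:covers}

Fix an integer $m\in[M+1]$. In this subsection put $g=\lceil K/m\rceil$ and $\rho=2^{-\lambda(m)}$.

A permutation $\sigma$ of $[K]$ defines $g$ blocks of size $m$: list the indices in the order $\sigma$, cut the list into consecutive blocks, and complete the last block with indices from the start of the list. Let $P_\sigma(w)$ be the first block containing $w$. Call $\sigma$ \emph{good} for $(w,S)$ if $P_\sigma(w)\setminus\{w\}\subseteq S$. In that case the block sums and $X_S$ determine $X_w$.

By \eqref{eq:lam}, a fraction exactly $\rho$ of the permutations is good for a given $(w,S)$. Likewise, a given $\sigma$ is good for a fraction exactly $\rho$ of the sets $S$, whatever $w$ is.

Let $\eta=K^{-2}$ and $J=\lceil6K^5/\rho\rceil$, and draw $J$ independent uniform permutations. For a fixed pair $(w,S)$, the Chernoff bound shows that more than $(1+\eta)J\rho$ of them are good with probability at most $e^{-\eta^2J\rho/3}\le e^{-2K}$. There are fewer than $e^{2K}$ pairs. So we can fix a public list $\sigma_1,\dots,\sigma_J$ in which at most $(1+\eta)J\rho$ permutations are good for each pair.

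\textbf{Sampled Partition Scheme:}

\emph{Step 1.} For each $j$ such that $\sigma_j$ is good for $(W,S)$, the user sends $j$ with probability $1/((1+\eta)J\rho)$. With the remaining probability it sends $\bot$.

\emph{Step 2.} On query $j$, the server returns the block sums of $\sigma_j$. On query $\bot$, it returns the database.

\begin{proof}[Proof of Theorem~\ref{thm:uniform}(b)]
The user can always decode. For all $j$ and $w$,
\[
\Pb[Q=j\mid W=w]=\frac{\rho}{(1+\eta)J\rho}=\frac1{(1+\eta)J}.
\]
So the scheme is $W$-private, and $\Pb[Q=\bot]<\eta$. Hence $D\le g+\eta K=g+1/K$, and
\[
U=\lceil\log(J+1)\rceil\le\lambda(m)+5\log K+4.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:total}}

Put $\kappa=\log(K/M)$. It is bounded away from $0$ and is at most $\log K$.

\emph{Converse.} For any interactive scheme, Lemma~\ref{lem:mu} gives
\begin{align*}
U+tD&\ge H(\Pi)\ge I(X;\Pi)+I(W,S;\Pi\mid X)\\
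&=I(X;\Pi)+\Lambda\ \ge\ \min_{1\le m\le M+1}\big(\lambda(m)+t\,d(m)\big).
\end{align*}
If $m\le K^{1/4}$, then $d(m)=\Omega(K^{3/4})$ by \eqref{eq:d} and monotonicity. This exceeds the claimed bound for large $K$. If $m>K^{1/4}$, apply \eqref{eq:lam} to $\lfloor m\rfloor$ and \eqref{eq:d} to $\lceil m\rceil$. Uniformly in $m$,
\[
\lambda(m)+t\,d(m)\ge(1-o(1))\Big(m\kappa+\frac{tK}m\Big)\ge(2-o(1))\sqrt{tK\kappa}.
\]

\emph{Achievability.} Use Theorem~\ref{thm:uniform}(b) with $m=\lceil\sqrt{tK/\kappa}\rceil$. Since $m=o(M)$,
\[
\lambda(m)\le m\log\frac{K}{M-m}=(1+o(1))m\kappa.
\]
Both $U$ and $tD$ are therefore at most $(1+o(1))\sqrt{tK\kappa}$. \hfill$\square$

\section{The Download--Leakage Tradeoff}

Throughout this section $M/K\to p\in(0,1)$.

\subsection{Converse for Theorem~\ref{thm:leak}}

Theorem~\ref{thm:uniform}(a) already gives the corners of $\varphi_p$, but between corners its bound lies below $\varphi_p$. Closing this gap takes a finer shadow estimate, which rests on the following inequality.

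\begin{lemma}\label{lem:calc}
Let $m\ge1$ be an integer, let $z\ge1$, and put $\tau=\ln(1-(1-p)^z)/\ln p$. Then
\[
\int_p^1v^{m-1}(1-v)^z\,dv\le\tau\int_p^1v^{m-1}(1-v)\,dv.
\]
\end{lemma}
\begin{proof}
On $[p,1]$, the function $v^{m-1}$ is nondecreasing and $(1-v)^{z-1}$ is nonincreasing. Chebyshev's integral inequality with weight $1-v$ shows that the ratio of the two integrals is at most its value at $m=1$. That value is $2(1-p)^{z-1}/(z+1)$.

Let $F(\beta)=\sum_{i\ge0}e^{-\beta i}/(i+1)$ and $\alpha=-\ln(1-p)$. Expanding the logarithms gives $\tau=(1-p)^{z-1}F(z\alpha)/F(\alpha)$. It therefore suffices to show that $(z+1)F(z\alpha)$ is nondecreasing for $z\ge1$.

Put $\beta=z\alpha$ and $u=e^{-\beta}$. We have $F'(\beta)=F(\beta)-1/(1-u)<0$. Also $F(\beta)\ge2/(2-u)$, because $i+1\le2^i$. Since $z+1\le2z$, the derivative of $(z+1)F(z\alpha)$ is at least
\begin{align*}
F(\beta)+2\beta F'(\beta)&\ge\frac{2(1+2\beta)}{2-u}-\frac{2\beta}{1-u}\\
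&=\frac{2(1-u-\beta u)}{(2-u)(1-u)}.
\end{align*}
This is nonnegative because $e^\beta\ge1+\beta$.
\end{proof}

\begin{lemma}\label{lem:shadow}
Let $\mathcal F$ be a nonempty family of $M$-subsets of $[K-1]$, and let $e_j$ be the fraction of $j$-subsets that contain a member of $\mathcal F$. Then, uniformly in $\mathcal F$,
\[
\frac1K\sum_{j=M}^{K-1}e_j\ge\varphi_p\Big(\log\frac1{e_M}\Big)-o(1).
\]
\end{lemma}
\begin{proof}
The function $\rho\mapsto\varphi_p(\log(1/\rho))$ extends continuously to $[0,1]$, with value $0$ at $0$. By compactness it suffices to treat sequences of families with $e_M\to\rho$. The case $\rho=0$ is trivial. Deleting members can only decrease the left side, so by continuity we may assume $p^m<\rho<p^{m-1}$ for an integer $m\ge1$. Write
\[
\rho=p^{m-1}\big(1-(1-p)^z\big),\qquad z>1.
\]

By K2 we may take $\mathcal F$ to be a lexicographic initial segment. The $M$-sets containing $[m-1]$ have density tending to $p^{m-1}>\rho$. So for large $K$, every member of $\mathcal F$ contains $[m-1]$. Remove these $m-1$ elements. We obtain a family $\mathcal F'$ of $M'$-subsets of an $n'$-set, where $M'=M-m+1$ and $n'=K-m$. Its density tends to $1-(1-p)^z$.

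Fix $v\in(p,1)$ and put $j'=\lfloor vK\rfloor-m+1$. Let $\mathcal N$ be the family of $j'$-subsets that contain no member of $\mathcal F'$. We claim that its density is at most $(1-v)^z+o(1)$.

For fixed $z'>0$ we have $\binom{n'-z'}{j'}/\binom{n'}{j'}\to(1-v)^{z'}$. If the claim failed, then along a subsequence $|\mathcal N|\ge\binom{n'-z'}{j'}$ for some fixed $z'\in(0,z)$. By K1, the $M'$-sets contained in members of $\mathcal N$ would have density at least $(1-p)^{z'}-o(1)$. None of these sets lies in $\mathcal F'$, whose complement has limiting density $(1-p)^z<(1-p)^{z'}$. This contradiction proves the claim.

It follows that $e_{\lfloor vK\rfloor}\ge v^{m-1}(1-(1-v)^z)-o(1)$. By Fatou's lemma and Lemma~\ref{lem:calc},
\begin{align*}
\liminf\frac1K\sum_{j=M}^{K-1}e_j&\ge\int_p^1v^{m-1}\big(1-(1-v)^z\big)dv\\
&\ge(1-\tau)\frac{1-p^m}{m}+\tau\,\frac{1-p^{m+1}}{m+1}.
\end{align*}
Since $\log(1/\rho)=(m-1+\tau)\log(1/p)$ and $0<\tau<1$, the last expression is $\varphi_p(\log(1/\rho))$.
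\end{proof}

\begin{corollary}[Converse of Theorem~\ref{thm:leak}]
Every scheme with $\Lambda\le\Lambda_0$ has $D\ge(\varphi_p(\Lambda_0)-o(1))K$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:shadow} to the family of $M$-sets that fix $W$. For this family $e_M=f_M$ and $e_j\le f_j$. Lemmas~\ref{lem:fix} and~\ref{lem:oneround} then give
\[
D/K\ge\E\,\varphi_p(\log(1/f_M))-o(1).
\]
Now use $\E\log(1/f_M)\le\Lambda_0$ and the fact that $\varphi_p$ is convex and decreasing.
\end{proof}

\subsection{Achievability for Theorem~\ref{thm:leak}}

We combine the two schemes of \cite{KGHES}. When the blocks are small, the user already knows many of the block sums, and an MDS code can exploit this.

Fix an integer $m\ge2$ and use the $g=\lceil K/m\rceil$ blocks of Section~\ref{sec:covers}. Let $\sigma$ be uniform among the permutations that are good for $(W,S)$. Given $W=w$, the pair $(\sigma,S)$ is uniform over all good pairs. Hence $\sigma$ is uniform for every $w$, and $I(S;\sigma\mid W)=\lambda(m)$.

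Let $N$ be the number of blocks contained in $S$. Given $(\sigma,W)$, the set $S\setminus P_\sigma(W)$ is a uniform $(M-m+1)$-subset of $[K]\setminus P_\sigma(W)$. At least $g-3$ blocks are disjoint from each other and from $P_\sigma(W)$. Each of them lies in $S$ with probability $p^m+o(1)$, and each pair does with probability $p^{2m}+o(1)$. By Chebyshev's inequality, there are an integer $N_0=(p^m-o(1))K/m$ and a number $\eta=o(1)$ such that
\[
\Pb[N<N_0\mid\sigma,W]\le\eta\quad\text{for all values of }(\sigma,W).
\]

\textbf{Partition and Compress Scheme:}

\emph{Step 1.} The user sends $\sigma$ and one flag bit. It raises the flag whenever $N<N_0$. Otherwise it raises the flag with a probability chosen so that, given $(\sigma,W)$, the flag is raised with probability exactly $\eta$.

\emph{Step 2.} If the flag is raised, the server returns all $g$ block sums. Otherwise it multiplies the vector of block sums by a $(g-N_0)\times g$ Vandermonde matrix with distinct nodes in $\mathbb F_{2^t}$, and returns the result. Such a matrix exists because $2^t\ge K$.

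\begin{lemma}[Achievability of Theorem~\ref{thm:leak}]
For every $\Lambda_0\ge0$ there are schemes with $\Lambda\le\Lambda_0$ and $D\le(\varphi_p(\Lambda_0)+o(1))K$.
\end{lemma}
\begin{proof}
If the flag is down, at most $g-N_0$ block sums are unknown to the user. Any $g-N_0$ columns of the matrix are independent, so the user recovers all the sums, and hence $X_W$. The law of the query is the same for all demands, so the scheme is $W$-private.

The flag has entropy $o(1)$. Therefore
\begin{align*}
\Lambda&\le\lambda(m)+o(1)=(m-1)\log(1/p)+o(1),\\
D&\le g-N_0+\eta g=(1-p^m+o(1))K/m.
\end{align*}
This attains each corner with $m\ge2$ in the limit.

For the corner $m=1$, the server applies a fixed $(K-M)\times K$ Vandermonde matrix to $X$. This is an MDS scheme as in \cite{KGHES}, with $\Lambda=0$ and $D=K-M$. It settles the case $\Lambda_0=0$.

Choosing between two schemes with an independent coin, announced in the query, averages both $\Lambda$ and $D$. For $\Lambda_0>0$, mix two adjacent corners to obtain limiting leakage slightly below $\Lambda_0$, and use the continuity of $\varphi_p$.
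\end{proof}

\section{Conclusion}

We studied single-server PIR with uncoded side information when the query is counted as well as the answer. A suitably correlated cache gives nearly optimal download with polylogarithmic upload. A uniformly random cache, of linear size and missing a constant fraction of the database, requires $\Theta(\sqrt K)$ bits in total for one-bit messages, and we found the leading constant. We also determined the asymptotic tradeoff between download and leakage that connects $W$-privacy with $(W,S)$-privacy.

As in \cite{KGHES}, our guarantees concern a single retrieval with zero error. The offsets in Lemma~\ref{lem:large} and the list in Section~\ref{sec:covers} are shown to exist but are not constructed explicitly. We have not determined the best dependence on $\varepsilon$ in Theorem~\ref{thm:prefetch}, nor the corresponding tradeoffs for several servers.

\end{document}
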